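\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\mathbf k}
\newcommand{\Ub}{\overline U}
\newcommand{\Vb}{\overline V}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\set}[2]{\{#1:#2\}}
\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\LCong}{LCong}
\DeclareMathOperator{\RCong}{RCong}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bell}{Bell}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
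\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Congruences on sandwich semigroups of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be finite sets, and let $\C$ be the category of partial, full or injective partial maps. A map $a:Y\to X$ in $\C$ turns the set of maps $X\to Y$ into a sandwich semigroup $\C_{XY}^a$, with product $f\star g=fag$. We classify the congruences on all of these semigroups. This covers the variants $\T_n^a$ of the full transformation monoid, for which a classification was known only on the regular subsemigroup. Each congruence arises exactly once from a sequence of choices of partitions, subgroups and cosets. As part of the proof we classify the left and the right congruences on the monoids $\T_n$ and $\PT_n$. We then determine, up to a constant factor, the logarithm of the number of left congruences on $\T_n$, of right congruences on $\T_n$, and of congruences on any variant $\T_n^a$ with $a$ singular. The last of these changes behaviour when $n-\rank(a)$ has order $\sqrt n$.

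{\it Keywords}: Sandwich semigroups, variants, transformation semigroups, congruences, one-sided congruences, asymptotic enumeration.

MSC: 20M20; 20M10; 20M30; 20M50; 08A30; 05A16.
\end{abstract}

\section*{Introduction}

A morphism $a:Y\to X$ in a locally small category $\C$ determines an associative operation $f\star g=fag$ on the hom-set $\C_{XY}$. The result is the \emph{sandwich semigroup} $\C_{XY}^a$, also called a \emph{variant} when $X=Y$. Dolinka, \DJ ur\dj ev, East, Honyam, Sangkhanan, Sanwong and Sommanee developed a general theory of these semigroups in \cite{S1}. In \cite{S2} they applied it to the categories $\PT$, $\T$ and $\I$ of partial, full and injective partial maps, obtaining Green's relations, the regular and idempotent-generated subsemigroups, and the ranks of all of these. The purpose of this article is to find the homomorphic images of the finite sandwich semigroups in these three categories.

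For the monoids $\T_n$, $\I_n$ and $\PT_n$ the answer is classical, and is due to Mal'cev \cite{Malcev}, Liber \cite{Liber} and \v Sutov \cite{Sutov}. The congruences form a short chain; for example, $\T_n$ has $3n-1$ of them when $n\geq4$. Variants are very different. The closest earlier work is that of Dolinka, East and Ru\v skuc \cite{DER}, who classified the congruences on the regular subsemigroup of $\T_n^a$. We know of no classification for the variant itself, or for the whole of a general sandwich semigroup in any of the three categories. As we will see, the problem leads to one-sided congruences. These are understood for inverse semigroups (see \cite{Brookes} and its references). For $\T_n$ and $\PT_n$, the heights of the one-sided congruence lattices were found in \cite{BEMMR}, and small cases have been enumerated by computer \cite{ACMT}, but again we know of no classification.

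We solve both problems. Theorem \ref{thm:onesided} classifies the one-sided congruences, and Theorem~\ref{thm:main} classifies the congruences on $\C_{XY}^a$. In each case a congruence is built one rank at a time. The options at each stage are listed explicitly in terms of the earlier stages, every option can be continued, and different options give different congruences. The description is recursive, and we do not obtain closed formulae for the number of congruences. We do obtain the order of growth of their logarithms. Writing $\Bell(n)$ for the $n$th Bell number and $\delta=(2-e\log2)/4=0.0289\ldots$, we prove that the numbers of left and right congruences on $\T_n$ satisfy
\[
\log|\LCong(\T_n)|\asymp 2^nn^{3/2}
\qquad\text{and}\qquad
\log|\RCong(\T_n)|\asymp\Bell(n)\,n^{3/2+\delta}(\log n)^{-5/4-\delta}.
\]
The exponent $\delta$ comes from the largest antichain in the partition lattice. For a sandwich element $a\in\T_n$ of rank $n-\beta$, where $\beta\geq1$, we prove that
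\[
\log|\Cong(\T_n^a)|\asymp\min\big(1,\beta/\sqrt n\,\big)\,n^{n+1}\log n ,
\]
uniformly in $a$. If $\beta/\sqrt n\to\infty$, this logarithm is asymptotic to that of the number of \emph{all} equivalences on $\T_n^a$.

Section \ref{sect:prelim} fixes notation. Section \ref{sect:general} gives a reduction that is valid for any regular sandwich element in any locally small category. One-sided congruences are treated in Section \ref{sect:onesided}, the main classification is in Section \ref{sect:main}, and Section \ref{sect:count} contains the enumeration. Several ideas are borrowed. Section \ref{sect:general} is suggested by the pullback description of the regular subsemigroup in \cite{S1,S2}, and by \cite{DER}. The induction in Section \ref{sect:onesided} follows the skeletal induction used for simplicial sets \cite{EZ,BM}. Lemma \ref{lem:normal} is a form of the Eilenberg--Zilber lemma, and of Trnkov\'a's results on set functors \cite{Trnkova}. A separation property like Lemma \ref{lem:basic}(iii) is used in \cite{BEMMR}, and Proposition \ref{prop:nu} is modelled on Milnor's description of geometric realisations \cite{Milnor}. Section \ref{sect:count1} combines counting along chains, as in Hansel's work on Dedekind's problem \cite{Hansel}, with Pyber's method of counting subgroups \cite{Pyber}.

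\section{Preliminaries}\label{sect:prelim}

Maps are written on the right and composed from left to right. We write $\bk=\{1,\ldots,k\}$, and $\cS_k$ for the symmetric group. A \emph{congruence} on a set acted on by a monoid is an equivalence preserved by the action. The $\xi$-class of $x$ is denoted $[x]_\xi$, or just $[x]$.

Apart from Section \ref{sect:general}, the following notation is in force throughout. The category $\C$ is one of $\PT$, $\T$ and $\I$, the sets $X$ and $Y$ are finite, and $a\in\C_{YX}$ has image $A$ and rank $r$. We label $X$ so that $A=\mathbf r$. If $\C=\T$ we assume $r\geq2$; the case $r=1$ is settled in Remark \ref{rem:r1}. Put
\[
U=\C_{XA},\qquad V=\C_{AY},\qquad W=\C_{AA}.
\]
The monoid $W$ acts by composition, on the right of $U$ and on the left of $V$.

Let $k_0$ be the least rank that occurs: $k_0=1$ for $\T$, and $k_0=0$ otherwise. For $k_0\leq k\leq r$, let $e_k\in W$ be the idempotent with image $\bk$ that maps $A\sm\bk$ to $k$ if $\C=\T$, and is undefined on $A\sm\bk$ otherwise. The units of $e_kWe_k$ are its elements of rank $k$, and they form a group $G_k\cong\cS_k$. We also put
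\[
R_k=\set{s\in e_kW}{\rank(s)=k}\qquad\text{and}\qquad L_k=\set{t\in We_k}{\rank(t)=k}.
\]

\begin{lemma}\label{lem:basic}
Let $k_0\leq k\leq r$, and let $Z\in\{X,A\}$ and $Z'\in\{A,Y\}$.
\begin{itemize}
\item[\emph{(i)}] The elements of $\C_{ZZ'}$ of rank $k$ are precisely the products $xs$, where $x\in\C_{ZA}e_k$ and $s\in e_k\C_{AZ'}$ have rank $k$. The group $G_k$ acts freely on such $x$ and on such $s$, and the product determines $(x,s)$ up to replacement by $(xg,g^{-1}s)$ with $g\in G_k$.
\item[\emph{(ii)}] For each $s\in R_k$ there is $t\in L_k$ with $st=e_k$, and for each $t\in L_k$ there is such an $s\in R_k$.
\item[\emph{(iii)}] Let $s,s'\in R_k$ with $s'\notin G_ks$, and suppose $k\geq2$ if $\C=\T$. Then there is $t\in L_k$ with $st=e_k$ and $\rank(s't)<k$.
\item[\emph{(iv)}] Let $t,t'\in L_k$ with $t'\notin tG_k$. After interchanging $t$ and $t'$ if necessary, there is $s\in R_k$ with $st=e_k$ and $\rank(st')<k$.
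\end{itemize}
\end{lemma}

\begin{proof}
The maps $x$ in (i) are the members of $\C$ with source $Z$ and image $\bk$. The maps $s$ are determined by their restrictions to $\bk$, which are arbitrary injections $\bk\to Z'$. Parts (i) and (ii) follow.

(iii). Here $\im(s)\neq\im(s')$. For $\PT$ and $\I$, let $t$ be the inverse of $s|_{\bk}$. For $\T$, choose $y\in\im(s')\sm\im(s)$ and $y'\in\im(s')\sm\{y\}$, and extend this inverse to a map $t:A\to\bk$ with $yt=y't$.

(iv). Either $t$ and $t'$ have different domains, or some two points of their common domain are identified by exactly one of them. In both cases some cross-section of the kernel of one map, say~$t$, is not a cross-section of the kernel of the other. Choose $s$ with this image and with $st=e_k$.
\end{proof}

For $1\leq\mu\leq r$ and $N\trianglelefteq G_\mu$, let $\theta_{\mu,N}$ be the equivalence on $W$ whose classes are the set of all maps of rank less than $\mu$ (if there are any), the sets $tNs$ for $t\in L_\mu$ and $s\in R_\mu$, and the remaining singletons. We also allow $\mu=r+1$, with $N$ trivial, in which case $\theta_{\mu,N}$ is the universal relation. The following is from \cite{Malcev,Liber,Sutov}; see also \cite[Chapter 6]{GM}.

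\begin{thm}\label{thm:Malcev}
The relations $\theta_{\mu,N}$ are distinct, and they are all the congruences on $W$. \qed
\end{thm}

\section{Sandwich semigroups in arbitrary categories}\label{sect:general}

In this section we reduce the problem to one about one-sided congruences. No finiteness is needed. If $a$ is a regular morphism in a locally small category, then there is a morphism $b$ with $aba=a$ and $bab=b$. In the sandwich semigroup we then have $b\star b=b$ and $f\star b\star g=f\star g$ for all $f,g$. These are the only properties we use.

So let $S$ be any semigroup with an idempotent $b$ such that $fbg=fg$ for all $f,g\in S$, and for this section put
\[
U=Sb,\qquad V=bS,\qquad W=bSb=U\cap V.
\]
The maps $f\mapsto fb$ and $f\mapsto bf$ are homomorphisms, and they retract $S$ onto $U$ and $V$. Call a pair $(\xi,\zeta)\in\Cong(U)\times\Cong(V)$ \emph{matched} if $\xi|_W=\zeta|_W$. For such a pair, let $\sigma^-$ be the equivalence on $S$ generated by
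\[
\set{(uv,u'v')}{(u,u')\in\xi,\ (v,v')\in\zeta},
\]
and let
\[
\sigma^+=\set{(f,g)\in S\times S}{(fb,gb)\in\xi,\ (bf,bg)\in\zeta}.
\]

\begin{thm}\label{thm:general}
The map $\sigma\mapsto(\sigma|_U,\sigma|_V)$ is a lattice homomorphism from $\Cong(S)$ onto the lattice of matched pairs. The fibre over $(\xi,\zeta)$ consists of all the equivalences $\sigma$ on $S$ with $\sigma^-\sub\sigma\sub\sigma^+$.
\end{thm}

\begin{proof}
Restriction to a retract preserves meets. It also preserves joins, as one sees by applying the retraction to a chain of related elements. A congruence restricting to $(\xi,\zeta)$ clearly lies between $\sigma^-$ and $\sigma^+$.

Now let $(\xi,\zeta)$ be any matched pair, and let $(u,u')\in\xi$ and $(v,v')\in\zeta$. Then $(vb,v'b)\in\zeta|_W\sub\xi$, so $(uvb,u'v'b)\in\xi$. Dually $(buv,bu'v')\in\zeta$. Hence $\sigma^-\sub\sigma^+$. Let $\sigma$ be any equivalence between the two, and let $(f,g)\in\sigma$ and $h\in S$. Since $(fb,gb)\in\xi$, we have
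\[
(fh,gh)=(fb\cdot bh,\,gb\cdot bh)\in\sigma^-\sub\sigma,
\]
and dually $(hf,hg)\in\sigma$. So $\sigma$ is a congruence. Taking $v=v'=b$ shows that $\xi\sub\sigma^-$, and clearly $\sigma^+|_U\sub\xi$. Thus $\sigma|_U=\xi$, and dually $\sigma|_V=\zeta$.
\end{proof}

For $\theta\in\Cong(W)$, let $\theta^-$ be the equivalence on $U$ generated by the pairs $(uw,uw')$ with $u\in U$ and $(w,w')\in\theta$, and let $\theta^+=\set{(u,u')\in U\times U}{(bu,bu')\in\theta}$. Both are congruences for the right action of $W$, and $\theta^-\sub\theta^+$. We use the same symbols for the dual relations on $V$.

\begin{prop}\label{prop:trace}
The congruences $\xi$ on the semigroup $U$ with $\xi|_W=\theta$ are precisely the congruences $\xi$ for the right action of $W$ with $\theta^-\sub\xi\sub\theta^+$. The dual statement holds for $V$.
\end{prop}

\begin{proof}
The conditions are clearly necessary. Suppose they hold, and let $(u,u')\in\xi$ and $x\in U$. Then $(ux,u'x)=(u\cdot bx,u'\cdot bx)\in\xi$ because $bx\in W$, and $(xu,xu')=(x\cdot bu,x\cdot bu')\in\theta^-\sub\xi$. Finally, $\theta\sub\theta^-$ and $\theta^+|_W=\theta$.
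\end{proof}

\section{One-sided congruences}\label{sect:onesided}

We return to the notation of Section \ref{sect:prelim}, and classify the congruences for the action of $W$ on $U$ and on $V$. Section \ref{sect:normal} gives normal forms in the quotients of these actions, and Section \ref{sect:schemes} gives the classification.

Let $M$ be $U$ or $V$. We write the action on the right. For $M=V$, all products in this section are to be read backwards, with $R_k$ and $L_k$ interchanged and Lemma \ref{lem:basic}(iv) used in place of Lemma \ref{lem:basic}(iii). Let
\[
M_k=\set{u\in M}{\rank(u)\leq k}\qquad\text{and}\qquad C_k=\set{x\in Me_k}{\rank(x)=k}.
\]
Each $M_k$ is closed under the action, and $Me_k$ is the disjoint union of $C_k$ and $M_{k-1}e_k$. The $G_k$-orbits on $C_k$ are free, and we call them the \emph{cells of level $k$}. For $M=V$ they correspond to the $k$-subsets of $Y$. For $M=U$ they correspond to the kernels of the maps of rank $k$; so for $\T$ they are the partitions of $X$ into $k$ blocks.

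The case $\C=\T$, $M=U$ will be called \emph{exceptional}. Here $M_1$ consists of the constant maps, and $W$ acts on it as it does on $A$. So the only congruences on $M_1$ are equality and the universal relation. In the latter case we say that the \emph{constants are collapsed}.

\subsection{Normal forms}\label{sect:normal}

Let $Z$ be the quotient of some $M_l$ by a congruence. The \emph{height} of $z\in Z$ is the least rank of a member of the class $z$. The height of $zw$ is at most the height of $z$, and at most $\rank(w)$. We write $Z^{(k)}$ for the set of elements of $Ze_k$ of height $k$. These are the classes that meet $C_k$ and do not meet $M_{k-1}$.

\begin{lemma}\label{lem:normal}
The elements of $Z$ of height $k$ are precisely the products $xs$ with $x\in Z^{(k)}$ and $s\in R_k$. The product determines $(x,s)$ up to replacement by $(xg,g^{-1}s)$ with $g\in G_k$, unless we are in the exceptional case, $k=1$, and the constants are collapsed.
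\end{lemma}

\begin{proof}
If $x\in Ze_k$ and $s\in R_k$, then $x=(xs)t$ for some $t$, by Lemma \ref{lem:basic}(ii). So $x$ and $xs$ have the same height. The first assertion follows by applying Lemma \ref{lem:basic}(i) to a member of least rank in a class.

Suppose $xs=x's'$, where $x,x'\in Z^{(k)}$ and $s,s'\in R_k$. If $s'=gs$ with $g\in G_k$, then multiplying by an element $t$ with $st=e_k$ gives $x=x'g$, as required. Suppose $s'\notin G_ks$. If Lemma \ref{lem:basic}(iii) applies, then without loss of generality $st=e_k$ and $\rank(s't)<k$ for some $t$. Then $x=x's't$ has height less than $k$, which is false. Otherwise we are in the exceptional case with $k=1$. Then $xs$ and $x's'$ are the classes of two different constants, so the constants are collapsed.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $k_0\leq k\leq r$, with $k\geq2$ in the exceptional case. If $z,z'\in Z$ have height at most~$k$, and $zwe_k=z'we_k$ for all $w\in W$, then $z=z'$.
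\end{lemma}

\begin{proof}
Every $f\in W$ of rank at most $k$ lies in $We_kW$, and so satisfies $zf=z'f$. Write $z=xs$ and $z'=x's'$ as in Lemma \ref{lem:normal}, and let $j$ be the height of $z$. Choose $t\in L_j$ with $st=e_j$, and put $f=ts$. Then $z=zf=z'f$, so the height of $z'$ is at least $j$. By symmetry it equals $j$.

If $s'\in G_js$, then $s'f=s'$, so $z'=z'f=z$. Suppose $s'\notin G_js$. If Lemma \ref{lem:basic}(iii) applies, then without loss of generality $t$ may be chosen with $\rank(s't)<j$. Then $x=zt=z't$ has height less than $j$, which is false. Otherwise we are in the exceptional case with $j=1$, and $s,s'$ are constant. Some $f'\in W$ of rank at most $2\leq k$ fixes both of their values, and then $z=zf'=z'f'=z'$.
\end{proof}

\subsection{The classification}\label{sect:schemes}

Fix a congruence $\tau$ on $M$. We will list the congruences contained in $\tau$; the extra generality is needed in Section \ref{sect:main}. Let $k_0\leq k\leq r$, with $k\geq2$ in the exceptional case, and suppose a congruence $\xi'\sub\tau$ on $M_{k-1}$ has been chosen. Here $M_{k_0-1}=\varnothing$. The \emph{boundary} of $x\in Me_k$ is
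\[
\partial x=\Big([x]_\tau,\ \big([xt]_{\xi'}\big)_{t\in e_kWe_k\sm G_k}\Big).
\]
Elements related by $\xi'$ have equal boundaries. If $\partial x=\partial y$ and $g\in G_k$, then $\partial(xg)=\partial(yg)$, so $G_k$ acts on the set of boundaries. A \emph{gluing} is a $G_k$-invariant equivalence on $Me_k$ that agrees with $\xi'$ on $M_{k-1}e_k$, and that relates only elements with equal boundaries.

\begin{prop}\label{prop:extend}
Restriction to $Me_k$ is a bijection from the set of congruences on $M_k$ that extend $\xi'$ and are contained in $\tau$, onto the set of gluings.
\end{prop}

\begin{proof}
The restriction of such a congruence is clearly a gluing. Conversely, given a gluing $\gamma$, put
\[
\widehat\gamma=\set{(u,v)\in M_k\times M_k}{(uwe_k,vwe_k)\in\gamma\text{ for all }w\in W}.
\]
This is a congruence on $M_k$. The relation $\gamma$ is preserved by $G_k$. It is also preserved by each $t\in e_kWe_k\sm G_k$, since $(x,y)\in\gamma$ gives $\partial x=\partial y$, and hence $(xt,yt)\in\xi'$. It follows that $\widehat\gamma$ restricts to $\gamma$.

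We now use Lemma \ref{lem:sep} three times. Applied to $M_{k-1}/\xi'$, it shows that $\widehat\gamma$ extends $\xi'$. Applied to $M/\tau$, it shows that $\widehat\gamma\sub\tau$. Finally, if $\xi$ is any congruence on $M_k$ restricting to $\gamma$, then the lemma applied to $M_k/\xi$ shows that $\xi=\widehat\gamma$.
\end{proof}

To list the gluings, pick one representative $\omega$ from each $G_k$-orbit on $\partial C_k$, and let $G_\omega\leq G_k$ be its stabiliser. Number the cells whose boundaries form this orbit as $1,\ldots,m$, and pick $x_i$ in the $i$th cell with $\partial x_i=\omega$. Let $F_\omega$ be the set of $\xi'$-classes of $M_{k-1}e_k$ with boundary $\omega$. We call these classes \emph{fillers}.

\begin{defn}\label{defn:choice}
A \emph{choice at $\omega$} consists of:
\begin{itemize}
\item[(a)] a subset $D\sub\mathbf m$, and a filler $z_i\in F_\omega$ for each $i\in D$,
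\item[(b)] a partition of $\mathbf m\sm D$,
\item[(c)] for each block $B$ of this partition, a subgroup $H_B\leq G_\omega$, and a coset $H_Bg_i$ in $G_\omega$ for each $i\in B$, the coset for $i=\min B$ being $H_B$.
\end{itemize}
Given a choice at every $\omega$, we label the elements of $Me_k$. An element of $M_{k-1}e_k$ is labelled by its $\xi'$-class. For $g\in G_k$, the element $x_ig$ is labelled by $z_ig$ if $i\in D$, and by $(\omega,B,H_Bg_ig)$ if $i\in B$.
\end{defn}

\begin{lemma}\label{lem:choice}
The relation of having the same label is a gluing, and every gluing arises in this way from exactly one family of choices.
\end{lemma}

\begin{proof}
The labelling is well defined because cells are free orbits, and it commutes with the action of $G_k$. A label determines the boundary, since $\partial(x_ig)=\omega g$ and $H_Bg_i\sub G_\omega$. So we obtain a gluing.

Conversely, let $\gamma$ be a gluing. It cannot relate elements whose boundaries lie in different orbits. For a given $\omega$, the set $D$ must consist of those $i$ for which $x_i$ is related to an element of $M_{k-1}e_k$, and $z_i$ must be the class of that element. Two other indices $i,j$ must share a block precisely when $(x_i,x_jg)\in\gamma$ for some $g\in G_k$, and any such $g$ lies in $G_\omega$. For a block $B$ with least element $j$, the group $H_B$ must be the stabiliser of $[x_j]_\gamma$, and $H_Bg_i$ must be $\set{g}{(x_i,x_jg)\in\gamma}$. These data form a choice at $\omega$. Since $\gamma$ is $G_k$-invariant, the resulting labels define $\gamma$.
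\end{proof}

By the exponential formula, the number of choices at $\omega$ is the coefficient of $t^m/m!$ in
\begin{equation}\label{eq:egf}
\exp\Big(|F_\omega|\,t+\sum_{H\leq G_\omega}\frac{e^{[G_\omega:H]t}-1}{[G_\omega:H]}\Big).
\end{equation}

A \emph{scheme below $\tau$} consists of a family of choices at each of the levels $k=k_0,\ldots,r$ in turn. The boundaries at level $k$ are computed from the congruence on $M_{k-1}$ produced by the earlier levels. In the exceptional case, level $1$ is replaced by the decision whether to collapse the constants; collapsing is allowed only if $\tau$ does so. Induction on $k$, using Proposition \ref{prop:extend} and Lemma \ref{lem:choice}, gives the following.

\begin{thm}\label{thm:onesided}
The congruences on $M$ contained in $\tau$ are in bijection with the schemes below $\tau$. In particular, taking $X=Y=A=\mathbf n$ and $\tau$ universal, the right congruences and the left congruences on $\T_n$, $\PT_n$ and $\I_n$ are in bijection with the schemes for $M=U$ and for $M=V$, respectively. \qed
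\end{thm}

\begin{rem}\label{rem:read}
The quotient $Z$ can be read off from the scheme. The $G_k$-set $Z^{(k)}$ is the disjoint union of the coset spaces $H_B\backslash G_k$, one for each block $B$ chosen at level $k$. To find the class of $u\in M$, write $u=xs$ with $x\in C_k$ and $s\in R_k$. If $x$ is labelled by a class of lower rank, replace $x$ by a member of that class and repeat. Otherwise $([x],s)$ is the normal form of Lemma~\ref{lem:normal}.
\end{rem}

\begin{eg}
We count the right congruences on $\T_3$. At level $2$ there are three cells. They contain the maps $x_1,x_2,x_3$, where $x_i$ sends $i$ to $2$ and the other two points to $1$. All three have the same boundary, with stabiliser $G_2$. There are two fillers if the constants are kept apart, and one if they are collapsed. So \eqref{eq:egf} gives $105$ and $59$ choices, respectively.

At level $3$ there is one cell. Its group $G_\omega$ consists of the permutations $\pi$ such that $x_{i\pi}$ is related to $x_i$ for all $i$. It has a filler, which is then unique, precisely when some $x_i$ is related to the constant $1$ and the other two are related after interchanging the values of one of them. Of the $105$ choices, $4$ give $G_\omega=\cS_3$, $45$ give $|G_\omega|=2$, and $9$ give a filler. Of the $59$ choices, the corresponding numbers are $3$, $27$ and $7$. As $\cS_3$ has six subgroups, the total is
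\[
(105+5\cdot4+45+9)+(59+5\cdot3+27+7)=287.
\]
\end{eg}

\section{The congruences on $\C_{XY}^a$}\label{sect:main}

We now apply Theorem \ref{thm:general} to $S=\C_{XY}^a$. Section \ref{sect:pairs} lists the matched pairs, and Section \ref{sect:fibres} describes the fibres and completes the classification.

Write $a=p\iota$, where $p\in\C_{YA}$ and $\iota\in\C_{AX}$ is the inclusion. Choose $p'\in\C_{AY}$ and $\iota'\in\C_{XA}$ with $p'p=\iota\iota'=\mathrm{id}_A$, and put $b=\iota'p'$. Then $aba=a$ and $bab=b$. The maps
\[
u\mapsto up',\qquad v\mapsto\iota'v,\qquad w\mapsto\iota'wp'
\]
identify the sets $U$, $V$ and $W$ of Section \ref{sect:prelim} with $S\star b$, $b\star S$ and $b\star S\star b$. Under these identifications, the products $u\star w$, $w\star v$ and $u\star v$ become the composites $uw$, $wv$ and $uv$. The two retractions become $f\mapsto fa\in U$ and $f\mapsto f|_A\in V$, where we no longer distinguish $a$ from $p$. In particular, for $\theta\in\Cong(W)$,
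\[
\theta^+=\set{(u,u')}{(u|_A,u'|_A)\in\theta}\ \text{ on $U$},\qquad
\theta^+=\set{(v,v')}{(va,v'a)\in\theta}\ \text{ on $V$}.
\]

\subsection{Matched pairs}\label{sect:pairs}

Fix $\theta=\theta_{\mu,N}$, and let $M$ be $U$ or $V$, with the conventions of Section \ref{sect:onesided}.

\begin{lemma}\label{lem:theta}
The classes of $\theta^-$ on $M$ are $M_{\mu-1}$ (if it is non-empty), the sets $xNs$ for $x\in C_\mu$ and $s\in R_\mu$, and the remaining singletons.
\end{lemma}

\begin{proof}
These sets partition $M$, by Lemma \ref{lem:basic}(i) and the normality of $N$. Consider a generating pair $(uw,uw')$ with $w\neq w'$. If $w$ and $w'$ have rank less than $\mu$, then both entries lie in $M_{\mu-1}$. Otherwise $w=ts$ and $w'=tgs$ with $t\in L_\mu$, $s\in R_\mu$ and $g\in N$. Then both entries lie in $(ut)Ns$ if $ut\in C_\mu$, and in $M_{\mu-1}$ if not.

Conversely, $(xs,xgs)$ is a generating pair for every $g\in N$. Each $u\in M_{\mu-1}$ equals $uw$ for some $w$ of rank less than $\mu$, and so is $\theta^-$-related to $ue_{k_0}$. The set $Me_{k_0}$ is a singleton unless $\C=\T$ and $M=V$. In that case it consists of the constants, and we may assume $\mu\geq2$. Since $r\geq2$, any two constants are obtained by applying two constant maps in $W$ to a single element of $V$. So they too are $\theta^-$-related.
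\end{proof}

A \emph{$\theta$-scheme} on $M$ is defined like a scheme below $\theta^+$, with two changes. It starts at level $\mu$, from the universal relation on $M_{\mu-1}$; and each subgroup $H_B$ chosen at level $\mu$ must contain $N$. Note that $N\leq G_\omega$ for every boundary $\omega$ at level $\mu$, because $\theta^-\sub\theta^+$ and $M_{\mu-1}$ lies in one class. When $\mu=r+1$, the only $\theta$-scheme is the empty one.

\begin{prop}\label{prop:pairs}
The congruences on the semigroup $M$ that restrict to $\theta$ on $W$ are in bijection with the $\theta$-schemes on $M$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:trace} and Theorem \ref{thm:onesided}, we must identify the schemes below $\theta^+$ whose congruence $\xi$ contains $\theta^-$. By Lemma \ref{lem:theta}, this containment says that $\xi$ is universal on $M_{\mu-1}$, and that $N$ fixes the class of every $x\in C_\mu$. Assume the first condition. The second is automatic if $x$ is related to an element of $M_{\mu-1}$. Otherwise the stabiliser of $[x]$ is a conjugate in $G_\mu$ of some $H_B$, and it contains $N$ if and only if $H_B$ does.
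\end{proof}

\subsection{The fibres}\label{sect:fibres}

Fix a matched pair $(\xi,\zeta)$, and put $\Ub=U/\xi$ and $\Vb=V/\zeta$. Let $\Sigma_k$ be the quotient of $\Ub^{(k)}\times\Vb^{(k)}$ in which $(xg,y)$ is identified with $(x,gy)$ for all $g\in G_k$. We write $\langle x,y\rangle$ for the class of $(x,y)$, and $\Sigma$ for the disjoint union of the $\Sigma_k$. By Remark \ref{rem:read}, these sets are given explicitly by the two schemes.

A \emph{move} replaces a pair $(xw,y)\in\Ub\times\Vb$ by $(x,wy)$, or conversely, where $w\in W$. A function on pairs is \emph{balanced} if it is unchanged by moves. Any pair can be brought into some $\Ub^{(k)}\times\Vb^{(k)}$ by moves: write the first entry in the form of Lemma \ref{lem:normal} and move its factor from $W$ across, then do the same with the second entry, and continue until the height stops falling. The next result shows that the outcome is well defined in $\Sigma$.

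\begin{prop}\label{prop:nu}
There is a unique balanced map $\nu:\Ub\times\Vb\to\Sigma$ such that $\nu(x,y)=\langle x,y\rangle$ whenever $x\in\Ub^{(k)}$ and $y\in\Vb^{(k)}$.
\end{prop}

\begin{proof}
Uniqueness follows from the reduction just described. For existence, suppose $\nu$ has been defined, and is balanced, on the pairs whose first entry has height less than $k$.

For $x\in\Ub^{(k)}$ and $y\in e_k\Vb$ we define $\psi(x,y)$ as follows. If $y$ has height $k$, put $\psi(x,y)=\langle x,y\rangle$. If $y$ has height $j<k$, write $y=ty_0$ with $t\in L_j$ and $y_0\in\Vb^{(j)}$, and put $\psi(x,y)=\nu(xt,y_0)$. This does not depend on the factorisation, by Lemma \ref{lem:normal} and the inductive hypothesis. We have
\[
\psi(xg,y)=\psi(x,gy)\qquad\text{for all }g\in G_k.
\]
This is clear in the first case. In the second, $gy=(gt)y_0$ has height $j$, so $gt\in L_j$, and both sides equal $\nu(xgt,y_0)$.

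We now put $\nu(xs,y)=\psi(x,sy)$ for $x\in\Ub^{(k)}$, $s\in R_k$ and $y\in\Vb$. By Lemma \ref{lem:normal} this is well defined, except possibly when $\C=\T$, $k=1$ and $\xi$ collapses the constants. But then $\xi|_W=\theta_{\mu,N}$ with $\mu\geq2$. So all the constants in $V$ are $\zeta$-related, by Lemma \ref{lem:theta}, and $\Sigma_1$ is a single point.

It remains to show that $\nu(xsw,y)=\psi(x,swy)$ for all $w\in W$. If $\rank(sw)=k$, this is the definition. Otherwise write $sw=t's'$ with $t'\in L_i$, $s'\in R_i$ and $i<k$. Also write $s'y=ty_0$ with $t\in L_j$ and $y_0\in\Vb^{(j)}$, so that $j\leq i$. By Lemma \ref{lem:basic}(ii), the element $swy=t'(s'y)$ has the same height $j$ as $s'y$. Since $swy=(t't)y_0$, it follows that $t't\in L_j$. As $xt'$ has height less than $k$, we obtain
\[
\psi(x,swy)=\nu(xt't,y_0)=\nu(xt',s'y)=\nu(xsw,y).\qedhere
\]
\end{proof}

Let $\Omega$ be the disjoint union of $\Sigma$ and $\set{f\in S}{\rank(f)>r}$. Define $\pi:S\to\Omega$ by $\pi(f)=f$ if $\rank(f)>r$, and by
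\[
\pi(uv)=\nu([u]_\xi,[v]_\zeta)\qquad\text{for $u\in U$ and $v\in V$.}
\]

\begin{lemma}\label{lem:pi}
The map $\pi$ is well defined and surjective, and its kernel is $\sigma^-$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i), the products $uv$ are exactly the maps of rank at most $r$. Carry out the reduction above in $U\times V$ itself. It preserves the composite, and it takes $(u,v)$ to a factorisation of $uv$ as in Lemma \ref{lem:basic}(i). That factorisation is unique up to one further move. Since $\nu$ is balanced, $\pi$ is well defined. It is surjective because $\nu$ is, and it is constant on the pairs that generate $\sigma^-$.

Conversely, the map $([u],[v])\mapsto[uv]_{\sigma^-}$ is well defined and balanced. Two pairs with the same value of $\nu$ are connected by moves, so they determine the same $\sigma^-$-class. Finally, each map of rank greater than $r$ forms a $\sigma^-$-class by itself.
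\end{proof}

Since $\sigma^-\sub\sigma^+$, the rule
\[
\pi(f)\mapsto\big([fa]_\xi,\ [f|_A]_\zeta\big)
\]
defines a map $\Omega\to\Ub\times\Vb$. We call its non-empty fibres \emph{packets}; they are the images of the $\sigma^+$-classes. Here is the main result of the article.

\begin{thm}\label{thm:main}
Each congruence on $\C_{XY}^a$ is obtained exactly once by choosing, in turn:
\begin{itemize}
\item[\emph{(i)}] a congruence $\theta=\theta_{\mu,N}$ on $W$,
\item[\emph{(ii)}] a $\theta$-scheme on $U$,
\item[\emph{(iii)}] a $\theta$-scheme on $V$,
\item[\emph{(iv)}] an arbitrary partition of each packet.
\end{itemize}
Two maps $f$ and $g$ are related if and only if $\pi(f)$ and $\pi(g)$ lie in the same block of a partition chosen in \emph{(iv)}. The congruences that share the choices \emph{(i)--(iii)} form an interval in $\Cong(\C_{XY}^a)$, isomorphic to the direct product of the partition lattices of the packets.
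\end{thm}

\begin{proof}
By Theorem \ref{thm:Malcev} and Proposition \ref{prop:pairs}, the choices (i)--(iii) list each matched pair once. By Theorem \ref{thm:general}, the congruences lying over that pair are all the equivalences between $\sigma^-$ and~$\sigma^+$. By Lemma \ref{lem:pi}, these correspond to the choices in (iv).
\end{proof}

\begin{rem}
The semigroups $U$ and $V$ are isomorphic to the semigroups with restricted range, and with restricted kernel or domain, that are considered in \cite{S2}. Their congruences are given by the choices (i) and (ii), and by the choices (i) and (iii), respectively.
\end{rem}

\begin{rem}\label{rem:r1}
Suppose $\C=\T$ and $r=1$. Then $U$ and $W$ are trivial, and $V$ is a right zero semigroup on $Y$, so Theorem \ref{thm:general} is already explicit. One chooses any equivalence $\zeta$ on $Y$. One then chooses any equivalence on $\T_{XY}$ that is contained in $\set{(f,g)}{(1f,1g)\in\zeta}$ and relates all pairs of constant maps with $\zeta$-related values.
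\end{rem}

\section{Enumeration}\label{sect:count}

From now on $\C=\T$. Section \ref{sect:count1} counts the one-sided congruences on $\T_n$, and Section \ref{sect:count2} counts the congruences on its variants. Logarithms are natural unless a base is shown. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants for all large $n$.

For a finite group $G$, let $\ell(G)$ be the greatest length of a chain of subgroups. We use the following results.
\begin{itemize}
\item[(G1)] $\ell(\cS_k)<3k/2$, by \cite{CST}. So every subgroup of $\cS_k$ is generated by at most $3k/2$ elements.
\item[(G2)] Every finite group is generated by a soluble subgroup and one further element \cite{AG}.
\item[(G3)] A soluble subgroup of $\cS_k$ has order at most $24^{(k-1)/3}$, by \cite{Dixon}.
\item[(G4)] There are at most $2^{17k}$ conjugacy classes of maximal soluble subgroups in $\cS_k$, by \cite{Pyber}.
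\end{itemize}

Fix an element $x_c$ in each cell $c$ of $M$. For a congruence $\xi$ on $M$ and a cell $c$ of level $k$, let $H_c\leq G_k$ be the stabiliser of $[x_c]_\xi$.

\begin{lemma}\label{lem:encode}
A congruence on $M$ is determined by the groups $H_c$, one element $z_c\in M$ for each cell $c$, and (in the exceptional case) whether the constants are collapsed.
\end{lemma}

\begin{proof}
If $c$ is assigned a filler, let $z_c$ be an element of $M_{k-1}e_k$ related to $x_c$. Otherwise let $z_c$ be an element related to $x_c$ in the first cell of the block containing $c$. By Lemma \ref{lem:choice}, the gluing at level $k$ is the $G_k$-invariant equivalence generated by $\xi'$ on $M_{k-1}e_k$, the pairs $(x_c,z_c)$, and the pairs $(x_c,x_ch)$ with $h\in H_c$. Now use Proposition \ref{prop:extend} and induction.
\end{proof}

\subsection{One-sided congruences on $\T_n$}\label{sect:count1}

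Here $M=W=\T_n$, acting on the right or on the left. In the first case the cells are the partitions of $\mathbf n$, with $c'\leq c$ if $c'$ is coarser than $c$. In the second they are the non-empty subsets of $\mathbf n$, ordered by inclusion. Let $\cP$ be this poset. We regard a cell $c$ as a set of blocks or of points, so that its level is $|c|$, and we use $x_c$ to regard $H_c$ as a subgroup of $\Sym(c)$.

\begin{lemma}\label{lem:drop}
Let $c'\leq c$. Then $H_{c'}$ has a subgroup $K$, determined by $c$, $c'$ and $H_c$ alone, with
\[
\ell(K)\geq\ell(H_c)-2(|c|-|c'|)\log_2n.
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of members of $c$ that are not members of $c'$, so that $|E|\leq2(|c|-|c'|)$. If $h\in H_c$ fixes $E$ pointwise, let $h'\in\Sym(c')$ agree with $h$ on $c\sm E$ and fix everything else. We have $x_{c'}=x_ct$, where $t\in W$ induces the natural surjection $c\to c'$ for the right action, or the inclusion $c'\to c$ for the left action. Then $x_cht=x_{c'}h'$, so $h'\in H_{c'}$. Let $K$ be the group of all such $h'$. It is isomorphic to the pointwise stabiliser of $E$ in $H_c$.

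It remains to see that passing to a point stabiliser, in a group of degree at most $n$, lowers $\ell$ by at most $\log_2n$. Along an increasing chain of subgroups, the orbit of the point never shrinks, and its size at least doubles at each step where the stabiliser does not grow. So there are at most $\log_2n$ such steps.
\end{proof}

\begin{lemma}\label{lem:over}
Let $K\leq\cS_k$ and $d\geq0$. The number of groups $H$ with $K\leq H\leq\cS_k$ and $\ell(H)=\ell(K)+d$ is at most $(k!)^2\,2^{17k}\,24^{kd/3}$.
\end{lemma}

\begin{proof}
By (G2), $H=\langle Q,g\rangle$ with $Q$ soluble. Starting from $\langle K,g\rangle$, adjoin elements of $Q$ one at a time, enlarging the group at each step. We reach $H$ in at most $d$ steps. So $H$ is determined by $g$, a maximal soluble subgroup of $\cS_k$ containing $Q$, and $d$ elements of that subgroup. Now apply (G3) and (G4).
\end{proof}

\begin{thm}\label{thm:count1}
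Let $w_n$ be the size of a largest antichain in the lattice of partitions of $\mathbf n$. Then
\[
\log|\LCong(\T_n)|\asymp\binom n{\lfloor n/2\rfloor}n^2
\qquad\text{and}\qquad
\log|\RCong(\T_n)|\asymp w_n\,\frac{n^2}{(\log n)^2}.
\]
\end{thm}

\begin{proof}
Let $w$ be the size of a largest antichain in $\cP$, and let $\kappa$ be the mean of $|c|$ over $c\in\cP$. For subsets, $\kappa\sim n/2$ and $w=\binom n{\lfloor n/2\rfloor}$ by Sperner's Theorem. For partitions, $\kappa\sim n/\log n$. In both cases the variance of $|c|$ is at most $n$; for partitions see \cite{Harper}. We must show that the logarithm of the number of congruences has order $w\kappa^2$.

Let $\cP_0$ be the set of cells $c$ for which $|c|$ is within $n^{9/10}$ of $\kappa$. Each level is an antichain, so Chebyshev's inequality gives
\begin{equation}\label{eq:window}
|\cP\sm\cP_0|\leq n^{-4/5}|\cP|\qquad\text{and}\qquad w\geq\frac{|\cP|}{7\sqrt n}.
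\end{equation}

\emph{Lower bound.} By \eqref{eq:window}, for large $n$ there is an antichain $\mathcal A\sub\cP_0$ of size at least $w/2$. For each $c\in\mathcal A$ choose any subgroup $H_c\leq G_{|c|}$. Let $I$ be the set of elements of $M$ whose kernel (for the right action) or image (for the left action) lies strictly below a member of $\mathcal A$. Consider the equivalence whose classes are $I$, the sets $x_cH_cs$ for $c\in\mathcal A$ and $s\in R_{|c|}$, and the remaining singletons. Any $t\in W$ maps $I$ into $I$. It maps $x_cH_cs$ onto the class $x_cH_cst$ if $\rank(st)=|c|$, and into $I$ otherwise. So this is a congruence, and it determines the chosen groups. An elementary abelian subgroup of $\cS_k$ of order $2^{\lfloor k/2\rfloor}$ has at least $2^{\lfloor k/4\rfloor^2}$ subgroups. This gives the lower bound.

\emph{Upper bound.} We use Lemma \ref{lem:encode}. The elements $z_c$ contribute at most $|\cP|\,n\log n$ to the logarithm. By (G1) and \eqref{eq:window}, the groups $H_c$ with $c\notin\cP_0$ contribute $O(|\cP|\,n^{6/5}\log n)$. By~\eqref{eq:window} again, both quantities are $o(w\kappa^2)$.

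By Dilworth's Theorem, $\cP_0$ is a union of at most $w$ chains. So it suffices to show that for one chain $c_1>\cdots>c_m$ in $\cP_0$, the number of possible sequences $H_{c_1},\ldots,H_{c_m}$ is $\exp O(\kappa^2)$. Put $K_1=1$, and for $i\geq2$ let $K_i\leq H_{c_i}$ be the group obtained from $H_{c_{i-1}}$ in Lemma \ref{lem:drop}. Put $d_i=\ell(H_{c_i})-\ell(K_i)$. That lemma and (G1) give
\[
\sum_{i=1}^md_i\leq\ell(H_{c_m})+2(|c_1|-|c_m|)\log_2n\leq\tfrac32|c_m|+4n^{9/10}\log_2n=O(\kappa).
\]
There are at most $(2n)^m$ sequences $d_1,\ldots,d_m$. Given one, we choose the groups $H_{c_i}$ in order. By Lemma \ref{lem:over}, the logarithm of the number of ways to do so is
\[
O(mn\log n)+O\Big(\kappa\sum_id_i\Big).
\]
As $m\leq2n^{9/10}+1$, the total is $O(\kappa^2)$.
\end{proof}

\begin{rem}
Canfield and Harper \cite{CH} and Canfield \cite{Canfield} proved that $w_n$ exceeds the largest Stirling number $\max_kS(n,k)$ by a factor of order $n^\delta(\log n)^{-\delta-1/4}$, where $\delta=(2-e\log2)/4$. The largest Stirling number has order $\Bell(n)\log n/\sqrt n$; see \cite{Harper}. With Theorem \ref{thm:count1}, this gives the two estimates stated in the Introduction.
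\end{rem}

\subsection{Congruences on variants}\label{sect:count2}

Now let $X=Y=\mathbf n$, and put $\beta=n-r$. The number of all equivalences on $\T_n^a$ is $\Bell(n^n)$, whose logarithm is asymptotic to $n^{n+1}\log n$.

\begin{thm}\label{thm:count2}
Uniformly over all $a\in\T_n$ with $\beta=n-\rank(a)\geq1$,
\[
\log|\Cong(\T_n^a)|\asymp\min\big(1,\beta/\sqrt n\,\big)\,n^{n+1}\log n.
\]
If $\beta/\sqrt n\to\infty$, then $\log|\Cong(\T_n^a)|\sim n^{n+1}\log n$.
\end{thm}

\begin{proof}
\emph{Lower bound.} This part applies for every $r\geq1$. For an integer $\mu$, put
\[
F_\mu=\set{f\in\T_n}{\rank(f)\geq\mu,\ \rank(fa)<\mu,\ \rank(af)<\mu}.
\]
Every product involving an element of $F_\mu$ lies in the ideal of maps of rank less than $\mu$. Collapsing this ideal and partitioning $F_\mu$ arbitrarily therefore gives a congruence. So $|\Cong(\T_n^a)|\geq\Bell(|F_\mu|)$. As $\log\Bell(m)\sim m\log m$, it is enough to find $\mu$ such that $|F_\mu|/n^n$ is at least a constant multiple of $\min(1,\beta/\sqrt n)$, and tends to $1$ if $\beta/\sqrt n\to\infty$.

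Let $f\in\T_n$ be uniformly random. Let $Z_1$ be the number of points of $X\sm A$ that form singleton classes of $\ker(f)$. Choose $\lceil\beta/2\rceil$ disjoint pairs of points, each inside a class of $\ker(a)$, and let $Z_2$ be the number of these pairs contained in $\im(f)$. Then
\[
\rank(af)\leq\rank(f)-Z_1\qquad\text{and}\qquad\rank(fa)\leq\rank(f)-Z_2.
\]
For $j$ fixed, any $j$ given points are all singleton classes with probability tending to $e^{-j}$, and they all lie in $\im(f)$ with probability tending to $(1-e^{-1})^j$. By Chebyshev's inequality, $\min(Z_1,Z_2)\geq\beta/10$ with probability $1-O(1/\beta)-o(1)$. Also, a given point is a singleton class and a given pair lies in $\im(f)$ with probability tending to $e^{-1}(1-e^{-1})^2>1/10$. Hence there is an absolute constant $\beta_0\geq10$ such that, with $d=\lceil\beta/\beta_0\rceil$, we have $\min(Z_1,Z_2)\geq d$ with probability at least $1/10$ for large $n$. This probability tends to $1$ if $\beta\to\infty$.

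If $\min(Z_1,Z_2)\geq d$ and $\mu\leq\rank(f)<\mu+d$, then $f\in F_\mu$. The variance of $\rank(f)$ is at most $n$, since changing one value of $f$ changes the rank by at most $1$. So, outside an event of probability $1/20$, the rank lies in one of $O(1+\sqrt n/d)$ intervals $[\mu,\mu+d)$. One of these gives the required $\mu$. If $\beta/\sqrt n\to\infty$, then a single such interval contains the rank with probability tending to $1$.

\emph{Upper bound.} The bound $\Bell(n^n)$ suffices when $\beta>\sqrt n$, so assume $\beta\leq\sqrt n$. The left action on $V$ has fewer than $2^n$ cells. By Lemma \ref{lem:encode} and (G1), it has at most $\exp(2^nn^3)$ congruences for large $n$. This number is negligible, so we may fix one congruence $\zeta$ on $V$ and count the $\sigma\in\Cong(\T_n^a)$ with $\sigma|_V=\zeta$.

For $r\leq j\leq n$, let $\zeta_j$ be the equivalence on $\T_{\mathbf jY}$ generated by the pairs $(uv,uv')$, where $u:\mathbf j\to A$ and $(v,v')\in\zeta$. Let $s_j(f)$ be the size of the $\zeta_j$-class of $f$, and let $h_j$ be the mean of $\log s_j(f)$ over all $f\in\T_{\mathbf jY}$. Note that $\zeta_r=\zeta$. By Theorem \ref{thm:general},
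\[
\zeta_n\sub\sigma\sub\set{(f,g)}{(f|_A,g|_A)\in\zeta}.
\]
The class of $f$ under the relation on the right has size $n^\beta s_r(f|_A)$, and this is at least $s_n(f)$. To specify $\sigma$, it is enough to name the least element of the $\sigma$-class of each $\zeta_n$-class. So the logarithm of the number of $\sigma$ is at most
\begin{equation}\label{eq:fibre}
\sum_{f\in\T_n}\frac{\log\big(n^\beta s_r(f|_A)\big)}{s_n(f)}
\leq\sum_{f\in\T_n}\Big(\log\frac{n^\beta s_r(f|_A)}{s_n(f)}+1\Big)
=n^n(\beta\log n+h_r-h_n+1).
\end{equation}

We claim that $h_j-h_{j+1}\leq\sqrt{2n}\,\log n$ for $r\leq j<n$. For any surjection $t:\{1,\ldots,j+1\}\to\mathbf j$, the map $f\mapsto tf$ is injective and takes $\zeta_j$ into $\zeta_{j+1}$. Thus $s_{j+1}(tf)\geq s_j(f)$. Choose $t$ and $f$ independently and uniformly. For a map $g:\{1,\ldots,j+1\}\to Y$, let $q(g)$ be the number of pairs of points on which $g$ takes equal values. The probability that $tf=g$ is proportional to $q(g)$. So the law of $tf$ has density $q/\mathbb Eq$ with respect to the uniform law.

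Under the uniform law, $q$ is a sum of pairwise independent indicator variables. Its variance is therefore at most $\mathbb Eq=\binom{j+1}2/n$, and $\mathbb Eq\geq n/8$ since $j\geq n/2$. Hence the total variation distance between the two laws is at most $\frac12(\mathbb Eq)^{-1/2}\leq\sqrt{2/n}$. As $0\leq\log s_{j+1}\leq n\log n$, we obtain
\[
h_{j+1}\geq\mathbb E\log s_{j+1}(tf)-\sqrt{2n}\,\log n\geq h_j-\sqrt{2n}\,\log n,
\]
as claimed. Summing over $j$ gives $h_r-h_n\leq\beta\sqrt{2n}\,\log n$. So \eqref{eq:fibre} is $O(\beta n^{n+1/2}\log n)$, which completes the proof.
\end{proof}

\begin{rem}
We have not determined the constants in Theorem \ref{thm:count1}, or those in Theorem~\ref{thm:count2} when $\beta=O(\sqrt n)$. For infinite $X$ and $Y$, the reduction of Section \ref{sect:general} still applies, but the one-sided congruences remain to be described.
\end{rem}

\end{document}
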